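\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of blow up for wave equations\\ with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Zhou proved that small solutions of $\Box u=|u_t|^p+|u|^q$ in $\R^n$ can blow up even when each of the two powers alone allows global existence. They also proved that the lifespan for $\Box u=uu_t^2+u^4$ in $\R^2$ can be as short as $\varepsilon^{-18}$ for data of size $\varepsilon$. We derive both theorems from one short argument. The main step is to test the equation against a travelling step plus or minus its reflection in time. This shows that $u_t$ and $u$ each have mass at least $c\varepsilon$ in every cap of fixed height at the wave front. The lifespan estimates then follow from the size of a cap, without special functions, weighted integral estimates, ODE blow-up lemmas or iteration.

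\medskip
\noindent{\bf Keywords:} Semilinear wave equations; combined nonlinearity; lifespan; plane waves
\end{abstract}

\section{Introduction and Main Results}

The general theory of nonlinear wave equations concerns the Cauchy problem
\[
\Box u=F(u,Du,D_xDu),\qquad u(0,x)=\varepsilon f(x),\quad u_t(0,x)=\varepsilon g(x),
\]
where $\Box=\partial_t^2-\Delta$, $f,g\in C_0^\infty(\R^n)$ and $\varepsilon>0$ is small. It bounds from below the lifespan $T(\varepsilon)$, that is, the supremum of the times $T$ for which a solution exists on $[0,T)$. When $n=2$ and $F$ vanishes to third order at the origin, the bounds are as follows (see \cite{LC,Katayama}):
\[
T(\varepsilon)\ge
\begin{cases}
c\varepsilon^{-6}&\text{in general},\\
c\varepsilon^{-18}&\text{if }\partial_u^3F(0)=0,\\
\exp(c\varepsilon^{-2})&\text{if }\partial_u^3F(0)=\partial_u^4F(0)=0.
\end{cases}
\]
Han and Zhou \cite{HZ} showed that the middle bound, due to Katayama \cite{Katayama}, is sharp. The reason is a combined effect of two nonlinear terms, which they found in every dimension $n\ge2$. Hidano, Wang and Yokoyama \cite{HWY} later proved matching existence results for $n=2,3$. Our purpose is to give a simpler proof of the two theorems of \cite{HZ}.

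Throughout, $0<\varepsilon\le1$, the data vanish for $|x|>1$, and equations hold in the sense of distributions. As in \cite{HZ}, we consider solutions with
\begin{equation}\label{supp}
\operatorname{supp}(u,u_t)\subset\{(t,x):\ |x|\le t+1\}.
\end{equation}

The first problem is the two-dimensional one,
\begin{equation}\label{P1}
\begin{cases}
\Box u=uu_t^2+u^4,& x\in\R^2,\ t>0,\\
u(0,x)=0,\quad u_t(0,x)=\varepsilon g(x),& x\in\R^2.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Let $g\in C_0^\infty(\R^2)$ be nonnegative and not identically zero. If $u$ solves \eqref{P1}, satisfies \eqref{supp}, and $(u,u_t)\in C([0,T);H^1(\R^2)\times L^3(\R^2))$, then $T$ is finite and
\[
T\le A\varepsilon^{-18},
\]
where $A$ depends only on $g$. The same bound therefore holds for $T(\varepsilon)$.
\end{theorem}

The second problem is posed in any dimension $n\ge2$:
\begin{equation}\label{P2}
\begin{cases}
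\Box u=|u_t|^p+|u|^q,& x\in\R^n,\ t>0,\\
u(0,x)=\varepsilon f(x),\quad u_t(0,x)=\varepsilon g(x),& x\in\R^n.
\end{cases}
\end{equation}
For its data we assume
\begin{equation}\label{data}
f,g\in C_0^\infty(\R^n),\qquad \int_{\R^n}f\,dx\ge0,\qquad \int_{\R^n}g\,dx>0.
\end{equation}

\begin{theorem}\label{thm2}
Let $n\ge2$, let $f,g$ satisfy \eqref{data}, and let
\begin{equation}\label{pq}
p>1,\qquad 1<q<\frac{2n}{n-2},\qquad (q-1)\bigl((n-1)p-2\bigr)<4,
\end{equation}
where $2n/(n-2)=\infty$ if $n=2$. If $u$ solves \eqref{P2}, satisfies \eqref{supp}, and $(u,u_t)\in C([0,T);H^1(\R^n)\times L^r(\R^n))$ with $r=\max(2,p)$, then $T$ is finite and
\[
T\le A\varepsilon^{-\frac{2p(q-1)}{2q+2-(n-1)p(q-1)}},
\]
where $A$ depends only on $n,p,q$ and $g$. The same bound therefore holds for $T(\varepsilon)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{HZ}. There the first theorem also assumes that $g$ is radial and positive in the unit ball. The second also assumes $f,g\ge0$ and $\max(1,\frac2{n-1})<p\le\frac{2n}{n-1}$. Our proof has no use for these assumptions. That the hypotheses of the second theorem can be relaxed was already known; see \cite{HWY,ISW}.
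\end{remark}

\begin{remark}
The main work in the earlier proofs is a lower bound for the nonlinear term containing $u_t$.

For \eqref{P2}, Han and Zhou obtain it from the function $e^{-t}\int_{S^{n-1}}e^{x\cdot\omega}d\omega$ of Yordanov and Zhang \cite{YZ}, its asymptotics, and a differential inequality. For \eqref{P1} they give a separate pointwise argument based on radial symmetry. In both cases they finish with a Kato-type ODE lemma. Lai and Takamura \cite{LT} treat a damped version of \eqref{P2} by iteration.

The simplest earlier approach to \eqref{P2} that we know, and the closest to ours, is the test function method of Ikeda, Sobajima and Wakasa \cite[Sections 3 and 6]{ISW}. It already avoids ODE lemmas and iteration. Their lower bound for $|u_t|^p$ uses the special solution $t(t^2-|x|^2)^{-(n+1)/2}$, shifted in time by an amount chosen through a limiting argument. This solution is multiplied by a cutoff and inserted into a second weak formulation, adapted to $u_t$. The error terms created by the cutoff are then estimated in $L^{p'}$.

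Lemma \ref{lower} replaces all of these steps. Its test functions solve the wave equation exactly, so there are no error terms. They equal $1$ on the support of the data, so there is no parameter to choose. The resulting bound holds at each time and near the light cone, for $u$ and $u_t$ at once, so it also covers \eqref{P1}.
\end{remark}

\begin{remark}
We take from \cite{ISW} the plan of comparing an upper and a lower bound for one space-time integral. The upper bound, Lemma \ref{upper}, is the standard test function estimate \cite{MP,ISW}. The order of the lower bound is also known \cite{YZ,HZ}; our contribution is its proof. Our test functions are a dual form of d'Alembert's formula for the integrals of $u$ over hyperplanes. That formula has been used for other blow-up problems in \cite{Rammaha,Zhou,YZ}, and the caps have the shape familiar from Knapp's example.
\end{remark}

Section 2 contains the two lemmas. Theorems \ref{thm1} and \ref{thm2} are deduced from them in Sections 3 and 4, which are independent of each other.

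\section{Preliminaries}

In this section $n\ge2$, the data satisfy \eqref{data}, and $u$ satisfies \eqref{supp} and
\[
\Box u=N,\qquad u(0)=\varepsilon f,\quad u_t(0)=\varepsilon g,\qquad u,u_t,N\in C([0,T);L^1(\R^n)).
\]
The solutions in both theorems have this regularity, by \eqref{supp} and the inequalities of Sobolev and H\"older. The letters $c,C$ denote positive constants that depend only on $n,p,q$ and $g$. Integrals in $x$ are over $\R^n$ unless a domain is shown.

Let $0<\tau<T$, and let $\psi\in C^2([0,\tau]\times\R^n)$ be smooth for $0<t<\tau$. The equation gives $\frac{d}{dt}\int(u_t\psi-u\psi_t)\,dx=\int(N\psi-u\Box\psi)\,dx$ as distributions on $(0,\tau)$. Both integrals are continuous on $[0,\tau]$, so we have Green's identity
\begin{equation}\label{green}
\begin{split}
\int(u_t\psi-u\psi_t)\,dx\Big|_{t=\tau}
&=\varepsilon\int(g\psi-f\psi_t)\,dx\Big|_{t=0}\\
&\quad+\int_0^\tau\!\!\int(N\psi-u\Box\psi)\,dx\,dt.
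\end{split}
\end{equation}

\begin{lemma}\label{upper}
Suppose that $N=h+|u|^q$ with $h\ge0$ and $q>1$, and put $q'=q/(q-1)$. Then
\[
\int_0^R\!\!\int h\,dx\,dt\le CR^{\,n+1-2q'}\qquad\text{for }1\le R<T/2.
\]
\end{lemma}

\begin{proof}
Take $\tau=2R$, $k=2q'$ and $\psi=(\tau-t)^k$ in \eqref{green}. The left side vanishes and the data term is nonnegative, so
\[
\int_0^\tau\!\!\int h\psi\,dx\,dt\le\int_0^\tau\!\!\int_{|x|\le t+1}\bigl(u\Box\psi-|u|^q\psi\bigr)\,dx\,dt.
\]
Since $(k-2)q=k$, Young's inequality gives $u\Box\psi=k(k-1)u\psi^{1/q}\le|u|^q\psi+C$. Hence the right side is at most $CR^{n+1}$. Finally, $\psi\ge R^{2q'}$ for $t\le R$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $N\ge0$ and $p>1$. Then, both for $v=u_t$ and for $v=u$,
\[
\int_{|x|\ge\tau-2}|v(\tau,x)|^p\,dx\ge c\,\varepsilon^p\,\tau^{-(n-1)(p-2)/2}\qquad\text{for }2\le\tau<T.
\]
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $\omega\in S^{n-1}$ put
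\[
\psi^\pm(t,x)=\chi(x\cdot\omega-t)\pm\chi(x\cdot\omega+t-2\tau).
\]
Then $\Box\psi^\pm=0$, and $\psi^\pm\ge0$ for $t\le\tau$ because $\chi$ is nondecreasing. For $t=0$ and $|x|\le1$ we have $\psi^\pm=1$ and $\psi_t^\pm=0$. So the right side of \eqref{green} is at least $\varepsilon\int g\,dx$. At $t=\tau$ we have $\psi_t^+=0$ and $\psi^-=0$, and the two choices of sign give
\begin{align*}
2\int u_t(\tau,x)\,\chi(x\cdot\omega-\tau)\,dx&\ge\varepsilon\int g\,dx,\\
2\int u(\tau,x)\,\chi'(x\cdot\omega-\tau)\,dx&\ge\varepsilon\int g\,dx.
\end{align*}
Thus, for either choice of $v$,
\begin{equation}\label{cap}
\int_{K_\omega}|v(\tau,x)|\,dx\ge c\varepsilon,\qquad
K_\omega=\{x:\ |x|\le\tau+1,\ x\cdot\omega\ge\tau-2\}.
\end{equation}
The cap $K_\omega$ has height $3$, and each of its points satisfies
\begin{equation}\label{width}
|x-\tau\omega|^2\le(\tau+1)^2-2\tau(\tau-2)+\tau^2\le9\tau.
\end{equation}
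Its volume is therefore at most $C\tau^{(n-1)/2}$. By \eqref{cap} and H\"older's inequality,
\[
\varepsilon^p\le C\tau^{(n-1)(p-1)/2}\int_{K_\omega}|v(\tau,x)|^p\,dx.
\]
Now integrate over $\omega\in S^{n-1}$. All the caps lie in $\{|x|\ge\tau-2\}$. By \eqref{width}, a given $x$ belongs to $K_\omega$ only if $|\omega-x/\tau|\le3\tau^{-1/2}$, and these $\omega$ form a set of measure at most $C\tau^{-(n-1)/2}$. The lemma follows from Fubini's theorem.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

We first show that $u\ge0$. As in \cite{HZ}, the reason is that the two-dimensional propagator
\[
S(t)\varphi(x)=\frac1{2\pi}\int_{|y|<t}\frac{\varphi(x-y)}{\sqrt{t^2-|y|^2}}\,dy
\]
preserves positivity. Taking $\psi=S(\tau-t)\varphi$ with $\varphi\in C_0^\infty(\R^2)$ in \eqref{green} gives Duhamel's formula
\[
u(\tau)=\varepsilon S(\tau)g+\int_0^\tau S(\tau-t)(uu_t^2+u^4)(t)\,dt.
\]
Since $g\ge0$, the negative part $w=\max(-u,0)$ satisfies
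\begin{equation}\label{neg}
0\le w(\tau)\le\int_0^\tau S(\tau-t)(u_t^2w)(t)\,dt.
\end{equation}
For a classical solution, the obvious bound $\|S(t)\varphi\|_{L^\infty}\le t\|\varphi\|_{L^\infty}$ and Gronwall's inequality give $w=0$ at once. This is the case covered by the Picard iteration in \cite{HZ}.

To cover every solution in $H^1\times L^3$, we use instead Strichartz's fixed-time inequality \cite{Strichartz},
\[
\|S(t)\varphi\|_{L^6(\R^2)}\le Ct^{-1/3}\|\varphi\|_{L^{6/5}(\R^2)}\qquad(t>0).
\]
Since $\|u_t^2w\|_{L^{6/5}}\le\|u_t\|_{L^3}^2\|w\|_{L^6}$, \eqref{neg} and the Cauchy--Schwarz inequality in $t$ yield
\[
\|w(\tau)\|_{L^6}^2\le C\tau^{1/3}\int_0^\tau\|u_t(t)\|_{L^3}^4\,\|w(t)\|_{L^6}^2\,dt.
\]
Both norms are continuous in $t$, because $H^1(\R^2)\subset L^6(\R^2)$. Gronwall's inequality again gives $w=0$.

Thus $h=uu_t^2\ge0$, and both lemmas apply. Let $4\le R<T/2$. For almost every $x$, the function $t\mapsto u(t,x)=\int_0^tu_t(s,x)\,ds$ is absolutely continuous and nonnegative on $[0,R]$, and it vanishes for $t\le t_0=\max(0,|x|-1)$. If $t_0\le t\le\min(R,|x|+2)$, then $t-t_0\le3$, and the Cauchy--Schwarz inequality gives
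\[
u(t,x)^3=\Bigl(\frac32\int_{t_0}^tu^{1/2}u_t\,ds\Bigr)^2\le\frac{27}4\int_0^R(uu_t^2)(s,x)\,ds.
\]
(This is a familiar way to handle product nonlinearities; compare the appendix of \cite{KSTT}.) Integrate over these $t$, which fill an interval of length at most $3$, and then over $x$. This gives the middle inequality in
\[
c\,\varepsilon^3R^{1/2}\le\int_{R/2}^R\int_{|x|\ge t-2}u^3\,dx\,dt
\le\frac{81}4\int_0^R\!\!\int uu_t^2\,dx\,dt\le CR^{1/3}.
\]
The first inequality is Lemma \ref{lower} with $n=2$, $v=u$ and $p=3$. The last is Lemma \ref{upper} with $q=4$.

Hence $R\le C\varepsilon^{-18}$ whenever $4\le R<T/2$. Since $\varepsilon\le1$, we conclude that $T\le\max(8,2C\varepsilon^{-18})\le A\varepsilon^{-18}$. \qed

\section{The proof of Theorem \ref{thm2}}

Let $4\le R<T/2$. Lemma \ref{lower} with $v=u_t$ and Lemma \ref{upper} with $h=|u_t|^p$ give
\[
c\,\varepsilon^pR^{\,n-(n-1)p/2}\le\int_{R/2}^R\int|u_t|^p\,dx\,dt\le CR^{\,n+1-2q'}.
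\]
Thus $\varepsilon^pR^\gamma\le C$, where
\[
\gamma=2q'-1-\frac{(n-1)p}2=\frac{2q+2-(n-1)p(q-1)}{2(q-1)}.
\]
The last condition in \eqref{pq} says exactly that $\gamma>0$. Since $\varepsilon\le1$, we conclude that
\[
T\le\max\bigl(8,C\varepsilon^{-p/\gamma}\bigr)\le A\varepsilon^{-\frac{2p(q-1)}{2q+2-(n-1)p(q-1)}},
\]
as claimed. \qed

\end{document}
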